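\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\Dance}{\textit{Dance}}

\begin{document}
\title{One Branch at a Time: A Short Proof that Tree Drawings
Morph in 3D in $O(\log n)$ Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Arseneva et al.\ showed that any two planar straight-line drawings of an
$n$-vertex tree are connected by a crossing-free 3D morph with $O(\log n)$
linear steps. We give a short proof of their theorem, by an induction that
splits off a single branch at the root. It yields a morph with $2s+2$ steps,
where $s$ is the Strahler number of the tree. This is at most
$2\log_2(n+1)+2$, and it is linear in the pathwidth.
\end{abstract}

\section{Introduction}

A \emph{morph} deforms one drawing of a graph continuously into another. We
consider straight-line drawings, which are determined by the positions of the
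vertices and can therefore be added and scaled vertex by vertex. A drawing in
$\mathbb{R}^3$ is \emph{crossing-free} if it maps distinct points of the graph
(vertices or interior points of edges) to distinct points of space. It is
\emph{planar} if, in addition, it lies in the plane $z=0$. The \emph{linear
morph} $\langle\Delta,\Delta'\rangle$ shows the drawing $(1-t)\Delta+t\Delta'$
at time $t\in[0,1]$. A morph $\langle\Delta_0,\dots,\Delta_m\rangle$ with $m$
\emph{steps} performs the linear morphs $\langle\Delta_i,\Delta_{i+1}\rangle$
one after the other. We call $\Delta_0,\dots,\Delta_m$ its \emph{keyframes}, and
we call the morph crossing-free if it shows a crossing-free drawing at all times.

Morphs within the plane go back to Cairns~\cite{cairns} and
Thomassen~\cite{thomassen}, who proved that they exist between topologically
equivalent planar drawings. Alamdari et al.~\cite{alamdari} showed that $O(n)$
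steps suffice for $n$ vertices, and that already a path may need $\Omega(n)$.

Arseneva et al.~\cite{pole,polej} discovered that the third dimension makes an
exponential difference for trees. Any two planar drawings of a tree,
topologically equivalent or not, are connected by a crossing-free 3D morph with
$O(\log n)$ steps, and in fact with a number of steps linear in the pathwidth.
Later work obtained $O(\sqrt n\log n)$ steps for tree drawings on a grid of
polynomial volume~\cite{grid}, and $O(n^2)$ steps for arbitrary planar
graphs~\cite{buchin}. We know of no other proof of the logarithmic bound.

The proof in~\cite{pole} takes both drawings to a canonical 3D drawing. It makes
a root-to-leaf path vertical and treats all the subtrees hanging from this path
at once, in six phases. A second recursive procedure reserves a cylinder and two
cones for each subtree, and a further lemma moves the subtrees around the path
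along polygons inscribed in annuli.

We prove the same theorem, with explicit constants, without a canonical drawing,
a vertical path, or any rotation. We split the tree at its root into one branch
and the rest, and morph both parts by induction. The rest is stretched until it
fits in a narrow cone that the branch initially avoids. The branch then waits
for one step, during which the rest shrinks to a size at which it is out of the
way. The rest does not have to wait, because \emph{the keyframes of a morph can
be rescaled independently of each other}: the shrinking is absorbed into a step
that the rest performs anyway. Hence only the branch pays, and we choose it to
have a smaller Strahler number than the tree.

Several ingredients come from earlier work. Lifting subtrees and keeping them
apart with vertical cones are ideas of~\cite{pole}. So is the use of the
Strahler number for this problem, which is attributed there to Biedl. That
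vertical motion above a planar drawing creates no crossings is used, for
example, in~\cite{buchin}, and making part of a drawing harmless by making it
small is a standard device in morphing. Our contribution is the induction that
puts these together.

Sect.~\ref{sec:safe} collects three elementary facts about linear morphs.
Sect.~\ref{sec:trees} contains the construction and the proof of the theorem,
and Sect.~\ref{sec:conclusions} discusses what remains open.

\section{Lifting and rescaling linear morphs}\label{sec:safe}

A \emph{lift} of a planar drawing $\Gamma$ is a drawing whose vertical
projection to the plane $z=0$ is $\Gamma$. In particular, $\Gamma$ is a lift of
itself.

\begin{lemma}\label{lem:safe}
Let $\Delta$ and $\Delta'$ be drawings of the same graph.
\begin{enumerate}
\item[(a)] If both are lifts of the same planar drawing, then
$\langle\Delta,\Delta'\rangle$ is crossing-free.
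\item[(b)] If $\langle\Delta,\Delta'\rangle$ is crossing-free, then so is
$\langle A\Delta,A\Delta'\rangle$, for every invertible linear map $A$ of
$\mathbb{R}^3$.
\item[(c)] If $\langle\Delta,\Delta'\rangle$ is crossing-free, then so is
$\langle a\Delta+p,\,b\Delta'+q\rangle$, for all $a,b>0$ and
$p,q\in\mathbb{R}^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), every intermediate drawing projects to the same planar drawing, and a
crossing would project to a crossing. In (b), every intermediate drawing is the
image under $A$ of a crossing-free drawing. For (c), fix $t\in[0,1]$, and set
$c=(1-t)a+tb>0$ and $\tau=tb/c\in[0,1]$. The drawing at time $t$ is a translate
of
\[
(1-t)a\Delta+tb\Delta'=c\,\bigl((1-\tau)\Delta+\tau\Delta'\bigr),
\]
which is a scaled copy of a drawing shown by $\langle\Delta,\Delta'\rangle$.\qed
\end{proof}

\section{Morphing planar tree drawings through 3D}\label{sec:trees}

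Let $T$ be an $n$-vertex tree with an arbitrary root $r$, and let $T(v)$ be the
subtree formed by a vertex $v$ and its descendants. The \emph{Strahler number},
or \emph{rooted pathwidth}, of $T$ is
\[
s(T)=\max\{s_1,\;s_2+1\},
\]
where $s_1\ge s_2\ge\dots$ are the Strahler numbers of the subtrees rooted at
the children of $r$, and missing values are read as $0$. Thus $s(T)\ge1$. By
induction, $n\ge 2^{s(T)}-1$, since
$n\ge 1+(2^{s_1}-1)+(2^{s_2}-1)\ge 2^{s(T)}-1$. Biedl~\cite{biedl} showed that
every rooted tree satisfies $s(T)\le 2\,\pw(T)+1$, where $\pw$ denotes
pathwidth. We use her inequality only to restate our bound in terms of
pathwidth.

A morph of $T$ is \emph{upright} if at all times $r$ is at the origin and every
other vertex has a positive $z$-coordinate. It is enough to check this at the
keyframes.

\subsection{The procedure \Dance}

The input of $\Dance(T,\Gamma,\Gamma',k)$ consists of two planar drawings
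$\Gamma,\Gamma'$ of $T$, both with $r$ at the origin, and an integer
$k\ge s(T)$. The output will be an upright crossing-free morph
$\langle\Delta_{-k},\dots,\Delta_k\rangle$, with $2k$ steps, from a lift of
$\Gamma$ to a lift of $\Gamma'$. In recursive calls, drawings are restricted to
the subtree concerned.

If $T$ is a single vertex, it stays at the origin for $2k$ steps. Otherwise, let
$u$ be a child of $r$ that minimizes $s(T(u))$. The \emph{branch} $B$ is $T(u)$
together with the edge $ru$, and the \emph{rest} $R$ is $T$ without $T(u)$. Both
are rooted at $r$, their only common vertex. Set
\[
j=k \ \text{ if $u$ is the only child of $r$,}\qquad j=k-1 \ \text{ otherwise.}
\]
Then $j\ge s(T(u))\ge 1$, because in the second case
$s(T(u))\le s_2\le s(T)-1$. Also $k\ge s(R)$, because deleting a child of $r$
increases neither $s_1$ nor $s_2$. Hence both recursive calls below are
legitimate. Figure~\ref{fig:dance} illustrates the four phases of the
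construction.

\paragraph{Phase 1 (raise the branch).}
Let
\[
\langle\Sigma_{-j},\dots,\Sigma_j\rangle
=\Dance\bigl(T(u),\,\Gamma-\Gamma(u),\,\Gamma'-\Gamma'(u),\,j\bigr).
\]
Pick a point $p$ of the plane $z=0$ that lies on neither of the lines joining
the origin to $\Gamma(u)$ and to $\Gamma'(u)$. Set $p_{-j}=\Gamma(u)$,
$p_j=\Gamma'(u)$, and $p_i=p$ for $|i|<j$. For $|i|\le j$, let $\Phi_i$ be the
drawing of $B$ that places $r$ at the origin and draws $T(u)$ as
\[
\Sigma_i+p_i+(0,0,1).
\]
If $u$ is the only child of $r$, then $B=T$ and $j=k$, and we return
$\langle\Phi_{-k},\dots,\Phi_k\rangle$. Otherwise $j=k-1$, and we let the branch
wait for one step at each end by setting $\Phi_{-k}=\Phi_{-j}$ and
$\Phi_k=\Phi_j$.

\paragraph{Phase 2 (find a free cone).}
Choose $\delta>0$ so small that the open convex cone
$C=\{(x,y,z):\sqrt{x^2+y^2}<\delta z\}$ is disjoint from
\begin{enumerate}
\item[(i)] the edge $ru$, at all times of
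$\langle\Phi_{-k},\dots,\Phi_k\rangle$, and
\item[(ii)] the two drawings $\Phi_{-k}$ and $\Phi_k$.
\end{enumerate}
Such a $\delta$ exists. Indeed, every compact set that misses the $z$-axis also
misses $C$ when $\delta$ is small enough. The trajectory of $u$ is such a set,
by the choice of $p$. If $u$ is outside $C$, then so is the segment from the
origin to $u$, which gives~(i). The drawings of $T(u)$ in $\Phi_{-k}$ and
$\Phi_k$ are such sets as well: they project to the drawings of $T(u)$ in
$\Gamma$ and $\Gamma'$, which by planarity avoid the origin, where $r$ lies.
Together with~(i), this gives~(ii).

\paragraph{Phase 3 (stretch the rest).}
Take the upright morph $\Dance(R,\Gamma,\Gamma',k)$ and multiply all its
$z$-coordinates by one large constant, so that in every keyframe all the
vertices other than $r$ lie in $C$. This is possible because these finitely many
points have positive $z$-coordinates. Call the result
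$\langle\Psi_{-k},\dots,\Psi_k\rangle$.

\paragraph{Phase 4 (shrink the rest).}
Choose $\varepsilon>0$ so small that $\varepsilon\Psi_i$ lies in the half-space
$z<1$ for every $i$. Return the morph with keyframes
\[
\Delta_i=
\begin{cases}
\Phi_i\cup\Psi_i & \text{if } |i|=k,\\
\Phi_i\cup\varepsilon\Psi_i & \text{if } |i|<k.
\end{cases}
\]

\begin{figure}[tb]
\centering
\begin{tikzpicture}[font=\small]
\foreach \x/\lab in {0/a,4/b,8/c}{
  \begin{scope}[xshift=\x cm]
    \fill[black!12] (0,0)--(-0.5,2.4)--(0.5,2.4)--cycle;
    \draw[dashed] (-1.6,1)--(1.6,1);
    \node[below] at (0,0) {$r$};
    \node at (0,-0.7) {(\lab)};
  \end{scope}}
\foreach \x in {0,4}{
  \begin{scope}[xshift=\x cm]
    \draw[thick,blue] (0,0)--(0.9,1)--(1.2,1.45)--(0.8,1.7)--(-0.8,1.7)
      --(-1.2,1.45)--(-0.8,1.2)--(0.7,1.2);
    \node[below right] at (0.9,1) {$u$};
  \end{scope}}
\draw[thick,red] (0,0)--(0.1,1.1)--(-0.2,2.2) (0.1,1.1)--(0.3,2.1);
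\node at (-0.75,2.25) {$C$};
\draw[thick,red] (4,0)--(4.04,0.44)--(3.92,0.88) (4.04,0.44)--(4.12,0.84);
\draw[thick,blue] (8,0)--(7.2,1)--(8.4,1.5)--(7.7,2.1) (7.2,1)--(6.8,1.8);
\node[below left] at (7.2,1) {$u$};
\draw[thick,red] (8,0)--(7.96,0.44)--(7.88,0.84) (7.96,0.44)--(8.1,0.88);
\end{tikzpicture}
\caption{The branch (blue), the rest (red), the cone $C$ (gray), and the plane
$z=1$ (dashed), schematically. (a)~In $\Delta_{-k}$, the branch may wind around
$C$. (b)~In $\Delta_{-k+1}$, the branch has not moved and the rest is below
$z=1$. (c)~Until the last step, $T(u)$ has the half-space $z\ge1$ to itself.}
\label{fig:dance}
\end{figure}

\subsection{Correctness and number of steps}

\begin{lemma}\label{lem:dance}
$\Dance(T,\Gamma,\Gamma',k)$ returns an upright crossing-free morph with $2k$
steps from a lift of $\Gamma$ to a lift of $\Gamma'$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k\ge s(T)$ at once. The case $n=1$ is trivial.
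For $n>1$, the two recursive calls concern smaller trees, so their outputs have
the stated properties.

\emph{The branch.} The subtree $T(u)$ performs a crossing-free morph up to
translations, and it stays in the half-space $z\ge1$. The edge $ru$, except for
its endpoint $u$, stays in $z<1$. Hence the morph of $B$ is crossing-free. By
construction it is upright, and it goes from a lift of $\Gamma|_B$ to a lift of
$\Gamma'|_B$. If $u$ is the only child of $r$, we are done.

\emph{The rest.} The morph of $R$ is crossing-free after Phase~3 by
Lemma~\ref{lem:safe}(b), and after Phase~4 by Lemma~\ref{lem:safe}(c). It is
still upright. Its first and last keyframes have only been stretched vertically,
so they are still lifts of $\Gamma|_R$ and $\Gamma'|_R$. Moreover, since $C$ is
convex and invariant under positive scaling, every point of $R$ other than $r$
lies in $C$ at all times.

\emph{The two together.} It remains to show that no point of $R$ other than $r$
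ever meets $B$. During the first and the last step, $B$ stands still and is
disjoint from $C$ by~(ii). During every other step, $R$ moves between two
drawings in the half-space $z<1$, so it stays in that half-space and misses
$T(u)$; and the edge $ru$ is disjoint from $C$ by~(i).\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be planar straight-line drawings, not necessarily
topologically equivalent, of an $n$-vertex tree $T$ with an arbitrary root. Then
$\Gamma$ can be transformed into $\Gamma'$ by a crossing-free 3D morph whose
number of steps is
\[
2s(T)+2\;\le\;\min\{\,2\log_2(n+1)+2,\ \ 4\,\pw(T)+4\,\}.
\]
\end{theorem}

\begin{proof}
Let $k=s(T)$, and let $\langle\Delta_{-k},\dots,\Delta_k\rangle$ be the morph
that Lemma~\ref{lem:dance} provides for $\Gamma-\Gamma(r)$ and
$\Gamma'-\Gamma'(r)$. The morph
$\langle\Gamma,\Delta_{-k},\dots,\Delta_k,\Gamma'\rangle$ has $2k+2$ steps. Up
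to a translation of $\Gamma$ or $\Gamma'$, each of the two added steps joins a
planar drawing to one of its lifts, so it is crossing-free by
Lemma~\ref{lem:safe}(a) and~(c). The inequality follows from the two bounds on
$s(T)$ given at the start of this section.\qed
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

We have reproved the theorem of Arseneva et al.\ by a single induction, in which
each unit of the Strahler number costs two steps. These are the steps during
which a branch waits for the rest of the tree to shrink and to grow back.
Whether a constant number of steps suffices for all trees, as asked
in~\cite{pole}, is not settled by our argument. It would be interesting to know
whether some waiting of this kind is unavoidable.

Like the original construction, ours uses very small and very large distances,
and we claim no polynomial bound on the resolution. Can the $O(\sqrt n\log n)$
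steps of~\cite{grid} be reduced to $O(\log n)$ while the keyframes remain on a
grid of polynomial volume?

\end{document}
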